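\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}

\begin{document}

\title[Expansions of symmetric functions by rotation]
{Asymptotic expansions of symmetric functions by rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the asymptotic expansion of G\"otze, Naumov and
Ulyanov for sequences of symmetric functions of many variables. It uses
Taylor's formula in one variable and one differentiation along a circular arc.
\end{abstract}

\maketitle

\section{Introduction}

Edgeworth expansions have the same form for many different statistics of
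independent observations. G\"otze~\cite{Gotze1985} traced this to three
properties of an expectation, regarded as a function of the weights given to
the observations. His scheme consists of functions $h_n\colon\R^n\to\R$,
$n\ge1$, such that
\begin{align}
&h_{n+1}(\ve_1,\dots,\ve_j,0,\ve_{j+1},\dots,\ve_n)=h_n(\ve_1,\dots,\ve_n);
\label{c1}\\
&\frac{\partial}{\partial\ve_j}h_n(\ve_1,\dots,\ve_n)\Big|_{\ve_j=0}=0,
\qquad j=1,\dots,n;\label{c2}\\
&h_n(\ve_{\pi(1)},\dots,\ve_{\pi(n)})=h_n(\ve_1,\dots,\ve_n)
\quad\text{for every permutation }\pi.\label{c3}
\end{align}
The basic example is $\E f(\ve_1X_1+\dots+\ve_nX_n)$, where $f$ is smooth and
the $X_j$ are independent, identically distributed and centered.

Equal weights $\ve_j=n^{-1/2}$ were treated in~\cite{Gotze1985}; for a revised
account, with applications to free probability, see~\cite{GR}. G\"otze, Naumov
and Ulyanov~\cite[Theorem~2.2]{GNU} extended the expansion to arbitrary weights
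on the unit sphere. They replace the weights one at a time by long blocks of
small weights, expand in all variables of a block, regroup the terms by means
of an auxiliary family of polynomials, and argue by induction on the length of
the expansion.

In this paper we prove their theorem, with the same assumptions and the same
remainder, by a direct argument. We rotate one vector of weights into another
one, placed on different coordinates, and differentiate the whole truncated
expansion with respect to the angle. The derivative is exactly a sum of
remainders of one Taylor formula in a single variable (Lemma~\ref{lem}). No
induction, block replacement or auxiliary polynomials are needed. The argument
works on a sphere of any radius.

The tools have well-known counterparts for sums of random variables.
Interpolation of this kind goes back to Slepian~\cite{Slepian}, and was
developed as a method for limit theorems by Bentkus~\cite{Bentkus}.
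Lemma~\ref{lem} is an abstract version of the cumulant expansion of
$\E Xf(X)$ used by Barbour~\cite{Barbour}, see Section~\ref{sec:app}. The two
devices are often combined in random matrix theory, see e.g.~\cite{LP}. To
obtain convergence of derivatives we apply the first order bound to the
derivatives themselves, as in~\cite[Section~4]{GR}. None of the results of
these papers is assumed in our proofs.

\begin{remark}[Polynomials]
The following classical fact motivates the proof. If $(h_n)$ is a polynomial in
the power sums of the weights, then the operator $\kappa_p/p!$ defined
in~\eqref{kappa} below acts as the partial derivative with respect to the $p$-th
power sum, cf.~\cite[Ch.~I, \S5]{Macdonald}. Lemma~\ref{lem} says that the
corresponding chain rule stays approximately true for every smooth sequence.
The expansion is then Taylor's formula in the power sums.
\end{remark}

\subsection{Notations}
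As in~\cite{GNU}, for a vector $x$ we write $x^p:=\sum_jx_j^p$ and
$|x|^p:=\sum_j|x_j|^p$, while $|x|_2$ is the Euclidean norm. The concatenation
of $x$ and $y$ is $(x,y)$. For a sequence $g=(g_n)$
satisfying~\eqref{c1}--\eqref{c3} we omit the index $n$. We write $\partial_j$
for the derivative in the $j$-th argument and
$D^\alpha:=\partial_1^{\alpha_1}\cdots\partial_r^{\alpha_r}$. Constants $c_s$
depend on $s$ only and may change from line to line.

Let $\alpha=(\alpha_1,\dots,\alpha_r)$ with all $\alpha_j\ge2$. We call $r$ the
\emph{length} and $\sum_j(\alpha_j-2)$ the \emph{excess} of $\alpha$. For
$s\ge3$ put
\[
\|g\|_s:=\sup\big\{|D^\alpha g_n(x)|:\ \alpha\text{ has length }1\le r\le s
\text{ and excess }\le s-2,\ n\ge r,\ x\in\R^n\big\}.
\]
The hypothesis of~\cite[Theorem~2.2]{GNU} is $\|h\|_s\le B$. As usual, it is
understood that the derivatives $D^\alpha$ in question, and the lower ones
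$D^\beta$, $\beta\le\alpha$, exist and are continuous, so that the order of
differentiation is immaterial.

Differentiation in an additional variable at zero is denoted by
\[
D_pg(x):=\frac{\partial^p}{\partial t^p}\,g(t,x)\Big|_{t=0}.
\]
By~\eqref{c1} and~\eqref{c2} we have $D_0=1$ and $D_1=0$. Further,
$D_{\alpha_1}\cdots D_{\alpha_r}g(x)=D^\alpha g(0,\dots,0,x)$, so the $D_p$
commute by~\eqref{c3}. For fixed $\lambda=(\lambda_1,\dots,\lambda_l)$, a
derivative of $g(\lambda,x)$ with respect to $\lambda$
satisfies~\eqref{c1}--\eqref{c3} as a function of $x$, since these identities
may be differentiated in $\lambda$. Lengths and excesses add under
concatenation. Hence, for $l\le s-3$,
\begin{equation}\label{inherit}
\|D^\alpha g(\lambda,\cdot)\|_{s-l}\le\|g\|_s
\quad\text{if $\alpha$ has length and excess at most $l$.}
\end{equation}
Here $\alpha$ may be empty and, by symmetry, may act on any of the $\lambda_i$.

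\section{Results}

For $\rho\ge0$ let $u_k:=(\rho/\sqrt k,\dots,\rho/\sqrt k)\in\R^k$. The limit
functions of the scheme are
\begin{equation}\label{limit}
h_\infty(\lambda_1,\dots,\lambda_l;\rho):=
\lim_{k\to\infty}h(\lambda_1,\dots,\lambda_l,u_k),\qquad l\ge0.
\end{equation}
We begin with a Berry--Esseen type bound. It contains~\cite[Theorem~2.1]{GNU},
where the constant $1/2$ is replaced by $c\max(1,|\ve|_2^3)$.

\begin{theorem}\label{thBE}
Let $h$ satisfy~\eqref{c1}--\eqref{c3} and $\|h\|_3\le B$. If $|x|_2=|y|_2$,
then
\begin{equation}\label{twopoint}
|h(x)-h(y)|\le\tfrac12B\,(|x|^3+|y|^3).
\end{equation}
The limit~\eqref{limit} with $l=0$ exists, and
$|h(\ve)-h_\infty(|\ve|_2)|\le\frac12B|\ve|^3$ for every $\ve$.
\end{theorem}

\begin{proof}
If a function $\varphi$ on $\R$ satisfies $\varphi'(0)=0$, $|\varphi|\le A$ and
$|\varphi''|\le A$, then
\begin{equation}\label{elem}
|\varphi(t)-\varphi(0)|\le A\min(2,t^2/2)\le A|t|.
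\end{equation}
This applies to $\varphi(t)=D_2h(t,w)$ with $A=B$. Moreover,
$|\partial_th(t,w)-t\varphi(0)|\le Bt^2/2$ by Taylor's formula. In view of
symmetry, these two bounds give
\[
|\partial_jh(z)-z_jD_2h(z)|\le\tfrac32Bz_j^2\quad\text{for all $z$ and $j$.}
\]
Consider the arc
\begin{equation}\label{arc}
z(\theta):=(x\cos\theta,\;y\sin\theta),\qquad0\le\theta\le\pi/2.
\end{equation}
Along it $h$ passes from $h(x)$ to $h(y)$. The norm $|z|_2$ is constant, so
$\sum_jz_j'z_j=0$ and
\[
\Big|\frac{d}{d\theta}h(z)\Big|\le\tfrac32B\sum_j|z_j'|z_j^2
=\tfrac32B\big(|x|^3\cos^2\theta\sin\theta+|y|^3\sin^2\theta\cos\theta\big).
\]
Integration gives~\eqref{twopoint}. Since $|u_k|^3=\rho^3k^{-1/2}$, it follows
that $h(u_k)$ is a Cauchy sequence. Finally, take $x=\ve$, $y=u_k$ with
$\rho=|\ve|_2$ and let $k\to\infty$.
\end{proof}

For the higher orders we recall the operators of~\cite{Gotze1985,GNU}. They are
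polynomials in the commuting symbols $D_2,D_3,\dots$. The cumulant operators
$\kappa_p$ are given by the formal series
\begin{equation}\label{kappa}
M(t):=\sum_{p\ge0}\frac{t^p}{p!}D_p,\qquad
K(t):=\ln M(t)=\sum_{p\ge2}\frac{t^p}{p!}\kappa_p,
\end{equation}
and the Edgeworth polynomials, with scalar parameters
$\tau_*=(\tau_3,\tau_4,\dots)$, by
\begin{equation}\label{gen}
\sum_{l\ge0}t^lP_l(\tau_*\kappa_*)
=\exp\Big(\sum_{p\ge3}t^{p-2}\,\frac{\tau_p\kappa_p}{p!}\Big).
\end{equation}
Thus $P_0=1$, and for $l\ge1$
\begin{equation}\label{Pl}
P_l(\tau_*\kappa_*)=\sum_{q=1}^l\frac1{q!}
\sum_{\substack{j_1+\dots+j_q=l\\ j_1,\dots,j_q\ge1}}\
\prod_{i=1}^q\frac{\tau_{j_i+2}\,\kappa_{j_i+2}}{(j_i+2)!}.
\end{equation}
A monomial $D_{\alpha_1}\cdots D_{\alpha_r}$ of $\kappa_p$ has $\alpha_j\ge2$
and $\sum_j\alpha_j=p$. So its length is at most $\lfloor p/2\rfloor$ and its
excess is at most $p-2$. As $\lfloor p/2\rfloor\le p-2$ for $p\ge3$,
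\begin{equation}\label{count}
\text{every monomial of $P_l$ has length and excess at most $l$.}
\end{equation}
On $h_\infty(\lambda_1,\dots,\lambda_l;\rho)$ such a monomial acts as
$D^\alpha$ in the variables $\lambda_1,\dots,\lambda_r$. We write
$\ve^*:=(\ve^3,\ve^4,\dots)$.

\begin{theorem}\label{thAE}
Let $s\ge3$, and let $h$ satisfy~\eqref{c1}--\eqref{c3} and $\|h\|_s\le B$.
Let $\ve\in\R^n$ and $\rho=|\ve|_2$. Then the limit functions and their
derivatives in the following formula exist, and
\[
h_n(\ve)=h_\infty(\rho)+\sum_{l=1}^{s-3}P_l(\ve^*\kappa_*)\,
h_\infty(\lambda_1,\dots,\lambda_l;\rho)\Big|_{\lambda_1=\dots=\lambda_l=0}+R_s,
\]
where
\[
|R_s|\le c_s\,B\,\max(1,\rho)^{2(s-3)}\,|\ve|^s.
\]
\end{theorem}

The case $\rho=1$ is Theorem~2.2 of~\cite{GNU}. For example, when $s=5$ the two
correction terms come from
\[
P_1(\ve^*\kappa_*)=\frac{\ve^3}6D_3,\qquad
P_2(\ve^*\kappa_*)=\frac{\ve^4}{24}(D_4-3D_2D_2)+\frac{(\ve^3)^2}{72}D_3D_3.
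\]

The proof rests on an expansion of the gradient. Its point is that the
coefficients $\kappa_pg(z)$ are the same for all coordinates $j$.

\begin{lemma}\label{lem}
Let $m\ge3$, and let $g$ satisfy~\eqref{c1}--\eqref{c3} and $\|g\|_m<\infty$.
Then for all $z$ and $j$
\begin{equation}\label{grad}
\Big|\partial_jg(z)-\sum_{p=2}^{m-1}\frac{z_j^{p-1}}{(p-1)!}\,\kappa_pg(z)\Big|
\le c_m\|g\|_m|z_j|^{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take $j=1$ and $z=(t,w)$. Taylor's formula in $t$ gives
\begin{align*}
\partial_tg(t,w)&=\sum_{i=0}^{m-2}\frac{t^i}{i!}D_{i+1}g(w)+O(|t|^{m-1}),\\
\kappa_pg(t,w)&=\sum_{i=0}^{m-p-1}\frac{t^i}{i!}D_i\kappa_pg(w)+O(|t|^{m-p}),
\qquad2\le p\le m-1,
\end{align*}
with implied constants at most $c_m\|g\|_m$. Indeed, the first line uses
$|\partial_t^mg|\le\|g\|_m$. For the second put $\varphi(t)=\kappa_pg(t,w)$ and
$q=\max(m-p,2)$. The derivatives of $g$ which make up $\varphi$ and
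$\varphi^{(q)}$ have length at most $p/2+1\le m$ and excess at most
$p+q-4\le m-2$. So $|\varphi|,|\varphi^{(q)}|\le c_m\|g\|_m$. This bounds the
remainder for $p\le m-2$, and for $p=m-1$ we use~\eqref{elem}.

Substitute these expansions into the left-hand side of~\eqref{grad}. The
remainders contribute $O(|t|^{m-1})$. The other terms are exactly the terms of
degree at most $m-2$ of the formal series $(M'(t)-K'(t)M(t))\,g(w)$. They
vanish, because $K=\ln M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thAE}]
We first compare two vectors of the same norm, and then take $u_k$ for the
second one.

\smallskip
\noindent\emph{First step}. Let $|x|_2=|y|_2=\rho$ and put $L_p:=|x|^p+|y|^p$.
We show that
\begin{equation}\label{compare}
\Big|h(x)-\sum_{l=0}^{s-3}P_l\big((x^*-y^*)\kappa_*\big)h(y)\Big|
\le c_sB\max(1,\rho)^{2(s-3)}L_s.
\end{equation}
Let $z=z(\theta)$ be the arc~\eqref{arc}, and define
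\[
\tau_p(\theta):=x^p-z(\theta)^p,\qquad
E_l(\theta):=P_l(\tau_*(\theta)\kappa_*),\qquad
F(\theta):=\sum_{l=0}^{s-3}\big(E_l(\theta)h\big)(z(\theta)).
\]
We have $\tau_p(0)=0$ and $\tau_p(\pi/2)=x^p-y^p$, so the left-hand side
of~\eqref{compare} is $|F(0)-F(\pi/2)|$.

Differentiating~\eqref{gen} in $\theta$ we get
$E_l'=\sum_{p=3}^{l+2}(\tau_p'/p!)\,\kappa_pE_{l+2-p}$. We sum over $l$ and take
$l+2-p$ as the new index. Since $\tau_2\equiv0$, terms with $p=2$ may be added
for free. Thus
\[
\sum_{l=0}^{s-3}E_l'
=\sum_{l=0}^{s-3}\sum_{p=2}^{s-l-1}\frac{\tau_p'}{p!}\,\kappa_pE_l,
\qquad\text{where}\quad
\frac{\tau_p'}{p!}=-\sum_jz_j'\,\frac{z_j^{p-1}}{(p-1)!}.
\]
The chain rule now yields the identity
\begin{equation}\label{key}
F'=\sum_{l=0}^{s-3}\sum_jz_j'\Big[\partial_j(E_lh)(z)
-\sum_{p=2}^{s-l-1}\frac{z_j^{p-1}}{(p-1)!}\,\kappa_p(E_lh)(z)\Big].
\end{equation}
The bracket is the expression bounded in Lemma~\ref{lem}, with $g=E_lh$ and
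$m=s-l$. Since $\sum_j|z_j'||z_j|^{m-1}\le L_m$, we obtain
\[
|F'|\le c_s\sum_{l=0}^{s-3}\|E_lh\|_{s-l}\,L_{s-l}.
\]
Note that $|\tau_p|=|(1-\cos^p\theta)x^p-(\sin^p\theta)y^p|\le L_p$. Hence,
by~\eqref{Pl}, \eqref{count} and~\eqref{inherit}, the right-hand side is at most
$c_sB$ times a sum of at most $c_s$ products
\[
L_{j_1+2}\cdots L_{j_q+2},\qquad j_i\ge1,\quad j_1+\dots+j_q=s-2,
\]
the last factor being $L_{s-l}$. By H\"older's inequality
$L_{j+2}\le L_2^{1-j/(s-2)}L_s^{j/(s-2)}$, so each product is at most
$L_2^{q-1}L_s$. Here $L_2=2\rho^2$ and $q\le s-2$. Integration in $\theta$
proves~\eqref{compare}.

\smallskip
\noindent\emph{Second step}. Take $x=\ve$ and $y=u_k$ in~\eqref{compare}. For
$p\ge3$ we have $u_k^p=|u_k|^p=\rho^pk^{1-p/2}\to0$ as $k\to\infty$. Fix
$l\le s-3$ and put $H_k(\lambda):=h(\lambda,u_k)$, $\lambda\in\R^l$. It remains
to check that $H_k$ has a limit $h_\infty(\,\cdot\,;\rho)$ and that
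\begin{equation}\label{deriv}
D^\alpha H_k(0)\to D^\alpha h_\infty(0;\rho)
\end{equation}
for every monomial $D_{\alpha_1}\cdots D_{\alpha_r}$ of $P_l$.

Let $0\le\beta\le\alpha$. If no entry of $\beta$ equals $1$, then
$\|D^\beta h(\lambda,\cdot)\|_3\le B$ for all $\lambda$, by~\eqref{count}
and~\eqref{inherit}. So~\eqref{twopoint} shows that $D^\beta H_k$ converges
uniformly on $\R^l$. If $\beta_i=1$, then $\alpha_i\ge2$ and, by~\eqref{c2},
$D^\beta H_k$ is the integral of $\partial_iD^\beta H_k$ in the $i$-th variable
from $0$ to $\lambda_i$. Applying this to each such $i$, we see that all
$D^\beta H_k$, $0\le\beta\le\alpha$, converge locally uniformly. Therefore the
limit of $H_k$ exists and may be differentiated termwise, which
gives~\eqref{deriv}. The theorem follows on letting $k\to\infty$
in~\eqref{compare}.
\end{proof}

\section{Application of Theorem~\ref{thAE}}\label{sec:app}

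The applications in~\cite[Section~3]{GNU} depend only on the statements of the
two theorems, so we restrict ourselves to the example which explains the origin
of Lemma~\ref{lem}.

Let $X,X_1,X_2,\dots$ be independent and identically distributed, with
$\E X=0$, $\E X^2=1$, $\E|X|^s<\infty$ and cumulants $\gamma_p$. Let
$f\in C^{3s-2}(\R)$ and all its derivatives up to order $3s-2$ be bounded by
$A$. Put $S_\ve=\sum_j\ve_jX_j$ and $h(\ve)=\E f(S_\ve)$.
Conditions~\eqref{c1}--\eqref{c3} hold, and
\[
D^\alpha h(\ve)=\E X_1^{\alpha_1}\cdots X_r^{\alpha_r}
f^{(\alpha_1+\dots+\alpha_r)}(S_\ve).
\]
For $0\le j\le s-2$ H\"older's inequality gives
$\E|X|^{j+2}\le(\E|X|^s)^{j/(s-2)}$, whence $\|h\|_s\le A\E|X|^s$. The operator
$D_p$ replaces $f$ by $(\E X^p)f^{(p)}$, and so $\kappa_p$ replaces $f$ by
$\gamma_pf^{(p)}$. Thus Lemma~\ref{lem} reads
\[
\Big|\E X_jf'(S_\ve)-\sum_{p=2}^{s-1}\frac{\gamma_p\,\ve_j^{p-1}}{(p-1)!}
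\E f^{(p)}(S_\ve)\Big|\le c_sA\E|X|^s\,|\ve_j|^{s-1},
\]
which is the cumulant expansion of~\cite{Barbour}.

By the central limit theorem,
$h_\infty(\lambda_1,\dots,\lambda_l;1)=\E f(\lambda_1X_1+\dots+\lambda_lX_l+G)$
with an independent standard normal variable $G$. For $|\ve|_2=1$ and $s=5$,
say, Theorem~\ref{thAE} gives
\[
\E f(S_\ve)=\E\Big[f+\frac{\gamma_3\ve^3}{6}f^{(3)}
+\frac{\gamma_4\ve^4}{24}f^{(4)}+\frac{(\gamma_3\ve^3)^2}{72}f^{(6)}\Big](G)+R_5,
\qquad|R_5|\le c_5A\E|X|^5\,|\ve|^5.
\]
This is the classical Edgeworth expansion for smooth functions. For sums it is
known under weaker smoothness assumptions, see~\cite{GH} and~\cite{Barbour}.

\end{document}
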